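\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1:}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Optimal relaxation rates for Kawasaki dynamics\\ in the one-phase region}
\author{Claude}
\date{Autonomous unpublished manuscript}
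\maketitle

\begin{abstract}
We prove that under Kawasaki dynamics on $\Z^d$, $d\geq1$, the variance of a local observable decays at the sharp rate $t^{-d/2}$, and that to leading order the observable relaxes like a multiple of the density. Strong spatial mixing is assumed only at the chemical potential under consideration, so the result covers the planar Ising model everywhere off the coexistence region and the critical point. The proof combines a Nash-type inequality, a duality argument, and a canonical Poincar\'e inequality with a small defect.
\end{abstract}

\section{Introduction}

This paper concerns the return to equilibrium of Kawasaki dynamics, the Markov process on $\{0,1\}^{\Z^d}$ with generator
\begin{align}\label{kaw}
\mathcal{L}f(\eta)=\sum_b c_b(\eta)\,\nabla_bf(\eta),\qquad \nabla_{xz}f(\eta):=f(\eta^{xz})-f(\eta).
\end{align}
The sum runs over nearest-neighbor bonds $b=xz$, and $\eta^{xz}$ is the configuration $\eta$ with the spins at $x$ and $z$ exchanged. The rates $c_b$ are reversible for a finite-range Gibbs measure $\mu$ (cf.\ Assumption \ref{ass}); the standard example is the Ising lattice gas. The model goes back to Kawasaki \cite{K} and is the lattice counterpart of the Cahn--Hilliard equation. For background see \cite{L1,S}.

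The semigroup $P_t$ of \eqref{kaw} is self-adjoint on $L^2(\mu)$ and commutes with the translations $\tau_y$. (Norms and scalar products are those of $L^2(\mu)$.) We write $f_t:=P_tf$ and work with
\begin{align*}
&\E(f):=\Var_\mu(f)&&\text{(the energy)}\\
\text{and}\qquad&D(f):=\tfrac12\sum_b\mu\bigl(c_b|\nabla_bf|^2\bigr)&&\text{(the dissipation).}
\end{align*}
We abbreviate $\E(t)=\E(f_t)$, and similarly for other functionals. By the spectral theorem $D(t)$ is nonincreasing, and
\begin{align}\label{diff}
\dot\E=-2D,\qquad tD(t)\leq\E(t/2).
\end{align}

Since particles are conserved, there is no spectral gap. The density is expected to spread diffusively, which leads to the conjecture that $\E(t)$ is of order $t^{-d/2}$ for a generic local function $f$. For interacting Gibbs measures, the best bound known to us is that of Cancrini, Cesi, and Roberto \cite{CCR}:
\begin{align}\label{ccr}
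\E(t)\leq C_{f,\epsilon}\,t^{-\frac d2+\epsilon}\qquad\text{for every }\epsilon>0.
\end{align}
It requires a mixing condition that is uniform in the chemical potential. We remove both the $\epsilon$ and the uniformity.

Let $\Lambda_k:=[-k\ell_0,k\ell_0)^d\cap\Z^d$, where $\ell_0$ is the mixing length from Assumption \ref{ass}, and set
\begin{align*}
\Pi_kf:=\mu(f\mid\eta_{\Lambda_k}),\qquad \T_k(f):=\norm{f-\Pi_kf}^2,\qquad A_rf:=\frac1{r^d}\sum_{y\in\{0,\dots,r-1\}^d}\tau_yf .
\end{align*}
The size of an observable will be measured by
\begin{align*}
&M(f):=\E(f)+\sum_{k\geq1}k^{2d-1}\T_k(f)&&\text{(the ``moment'')}\\
\text{and}\qquad&V(f):=\sup_{r\geq1}\,\bigl(r^d\,\E(A_rf)\bigr)^{\frac12}&&\text{(the ``mass'').}
\end{align*}
For a linear observable $f=\sum_x\varphi_x\eta_x$ one has $V\lesssim\sum_x|\varphi_x|$, so $V$ plays the role of an $L^1$ norm. In general $V^2\leq\sum_y|\Cov(f,\tau_yf)|$. In particular, $M_0:=M(f)$ and $V_0:=V(f)$ are finite if $f$ is local. Finally, we introduce
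\begin{align*}
C(t):=\Cov(\eta_0,P_t\eta_0),\qquad \chi:=\sum_x\Cov(\eta_0,\eta_x)>0,\qquad a(f):=\frac1\chi\sum_x\Cov(f,\eta_x).
\end{align*}

\begin{theorem}\label{t:main}
Suppose that Assumption \ref{ass} below is satisfied.
\begin{itemize}
\item[(i)] If $f\in L^2(\mu)$ has $M_0<\infty$ and $V_0<\infty$, then for all $t\geq0$
\begin{align}\label{bounds}
V(t)\leq V_0,\qquad M(t)\lesssim(M_0+V_0^2)(1+t)^{\frac d2},
\end{align}
and the energy decays according to
\begin{align}\label{decay}
\E(t)\lesssim\frac{M_0+V_0^2}{(1+t)^{\frac d2}}.
\end{align}
\item[(ii)] The density autocorrelation satisfies
\begin{align}\label{twosided}
C(t)\sim(1+t)^{-\frac d2},
\end{align}
and for every local $f$ we have, as $t\to\infty$,
\begin{align}\label{universal}
\E\bigl(P_t(f-a(f)\eta_0)\bigr)=o(t^{-\frac d2}),\qquad\text{hence}\qquad \frac{\E(P_tf)}{C(2t)}\to a(f)^2.
\end{align}
\end{itemize}
\end{theorem}

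Here $\lesssim$ and $\sim$ denote one-sided and two-sided bounds up to constants; see Notation \ref{not}.

\begin{remark}[What is not proved]
We do not show that $t^{d/2}C(t)$ converges; its limit should be given by the Green--Kubo diffusion matrix. The constants come from a compactness argument and are not explicit.
\end{remark}

For the nearest-neighbor ferromagnetic Ising model with inverse temperature $\beta$ and field $h$, strong mixing is known for $\beta<\beta_c$ in every dimension \cite{DSS}. In the plane it also holds for all $\beta$ when $h\neq0$ \cite{MOS,SS}. This gives the following.

\begin{corollary}\label{c:ising}
The conclusions of Theorem \ref{t:main} hold for the Ising model on $\Z^2$ whenever $h\neq0$ or $\beta<\beta_c$, and on $\Z^d$, $d\geq3$, whenever $\beta<\beta_c$.
\end{corollary}

\begin{remark}[Low temperature]
For $\beta>\beta_c$, mixing cannot be uniform in the chemical potential, and in a box the canonical spectral gap at coexistence densities is far smaller than diffusive \cite{CCM}. Corollary \ref{c:ising} shows that in the plane this does not affect the rate of relaxation at any density outside the closed coexistence interval.
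\end{remark}

In the stationary process, the occupation time of a site up to time $t$ has variance $2\int_0^t(t-s)C(s)\,\dd s$. Thus \eqref{twosided} has a second consequence.

\begin{corollary}
For $t\geq2$, the variance of $\int_0^t\eta_0(s)\,\dd s$ is comparable to $t^{\frac32}$ if $d=1$, to $t\log t$ if $d=2$, and to $t$ if $d\geq3$.
\end{corollary}

\subsection{Remarks on the method}

Our use of a Nash-type inequality parallels that of Otto, Scholtes, and Westdickenberg \cite{OSW} for the Cahn--Hilliard equation. They bound the energy by a Nash-type inequality in terms of the dissipation and a moment or a mass. They then control these weaker quantities up to a finite time horizon by testing with a dual evolution, with errors that can be absorbed. Our Nash-type inequality reads
\begin{align}\label{nashintro}
\E\lesssim\delta L^2D+L^{-2d}M+C_\delta L^{-d}V^2
\end{align}
for every small $\delta$ and large $L$. We use it with $L$ a large multiple of $\sqrt t$. It is essential that $\delta$ is arbitrary, because the first two terms have the critical scaling and must be absorbed.

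The mass is defined through translation averages. This makes the duality argument exact, since the dual evolution preserves the corresponding class of test functions. No monotonicity or gradient condition is needed.

The difficulty moves into \eqref{nashintro}, for which we must show that a localized function with small dissipation is almost invariant under macroscopically small translations. We prove that such a function essentially depends only on the numbers of particles in boundedly many large cubes, and does so continuously. The usual tool here would be the canonical spectral gap, which is not available under our hypothesis. We replace it by an inequality with a small defect (Lemma \ref{l:canon}), which we deduce from the grand canonical logarithmic Sobolev inequality.

\subsection{Previous results and optimality}

Nash's method \cite{N} was brought to particle systems by Liggett \cite{L2}. Bertini and Zegarlinski used it to prove algebraic decay for the symmetric exclusion process \cite{BZ1}, and they established Nash inequalities for mixing Gibbs measures \cite{BZ2}. In that approach the role of the mass is played by a sum of norms of discrete derivatives, which has not been controlled along the interacting dynamics.

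A second approach combines localization with the diffusive spectral gap in boxes, due for lattice gases to Lu and Yau \cite{LY} (see also \cite{CM}). In this way Janvresse, Landim, Quastel, and Yau \cite{JLQY} found the exact asymptotics for zero-range processes. Landim and Yau \cite{LaY} treated Ginzburg--Landau models up to logarithmic factors, and \cite{CCR} proved \eqref{ccr}. Gu and Zhao \cite{GZ} obtained the exact asymptotics, including the constant, for non-gradient exclusion processes that are reversible for \emph{product} measures. Our Lemmas \ref{l:bdry} and \ref{l:moment} are versions of the cutoff estimate of \cite{JLQY,CCR}, arranged as in Nash's moment bound.

By \eqref{twosided} and \eqref{universal}, the rate \eqref{decay} is attained by every local function with $a(f)\neq0$ and by no other local function.

\subsection{Conventions and organization}

Distances are taken in the maximum norm. We write $\eta^x$ for $\eta$ with the spin at $x$ flipped, $\partial_xf(\eta):=f(\eta^x)-f(\eta)$, and $N_U:=\sum_{x\in U}\eta_x$. The Gibbs measure in a finite set $U$ with boundary condition $\sigma$ is $\mu_U^\sigma$.

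\begin{assumption}\label{ass}
The interaction, which includes the chemical potential, is translation invariant and has range $R\geq1$. The rates $c_b$ are positive and translation covariant, depend only on the spins within distance $R$ of $b$, and satisfy detailed balance.

There are an integer $\ell_0>R$ and a constant $C_0$ with the following property. Call a set \emph{regular} if it is a union of cubes $\ell_0z+[0,\ell_0)^d$, $z\in\Z^d$. For every finite regular $U$ and every $\sigma$,
\begin{itemize}
\item[(a)] if $\Delta\subset U$ and $z\notin U$, the marginals of $\mu_U^\sigma$ and $\mu_U^{\sigma^z}$ on $\Delta$ differ by at most $C_0|\Delta|e^{-\dist(z,\Delta)/C_0}$ in total variation;
\item[(b)] $\Ent_{\mu_U^\sigma}(g^2)\leq C_0\sum_{x\in U}\mu_U^\sigma(|\partial_xg|^2)$ for all $g$.
\end{itemize}
\end{assumption}

Condition (a) is strong spatial mixing. It implies (b) after enlarging $\ell_0$ \cite{MO,M}; we list both for convenience.

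\begin{notation}\label{not}
$A\lesssim B$ means $A\leq CB$ with a constant that depends only on the data in Assumption \ref{ass}, unless stated otherwise. $A\sim B$ means $A\lesssim B\lesssim A$. A \emph{self-coupling} is a random pair $(\eta,\tilde\eta)$ whose two marginals are $\mu$; its expectation is denoted by $\EE$.
\end{notation}

We use three groups of standard facts.

\emph{Finite energy.} Changing boundedly many spins changes probabilities by a bounded factor. Also $c_b\sim1$, so that $D(f)\sim\sum_b\norm{\nabla_bf}^2$.

\emph{Mixing.} By (a), the Gibbs measure $\mu$ is unique, and covariances of local functions decay exponentially. By exhaustion, (a) and (b) pass to $\mu$ and to $\mu(\cdot\mid\eta_F)$ for finite regular $F$. For each measure $\nu$ of these kinds, (b) implies the Poincar\'e inequality
\begin{align}\label{poinc}
\Var_\nu(g)\lesssim\sum_x\nu(|\partial_xg|^2),
\end{align}
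with the sum over the unconditioned sites. If $\nu(g)=0$ and this sum is $\lesssim1$, then (b) also gives $\nu(g^2\log_+g^2)\lesssim1$. Hence the truncation $g^\lambda:=\max\{-\lambda,\min\{g,\lambda\}\}$ satisfies
\begin{align}\label{trunc}
\nu(|g-g^\lambda|^2)\lesssim1/\log\lambda\qquad\text{for }\lambda\geq2.
\end{align}
Truncation increases neither $|\partial_xg|$ nor $|\nabla_{xz}g|$.

\emph{Sparse sets.} Call $S$ \emph{sparse} if its sites have mutual distances larger than $R$. Given the spins off $S$, those on $S$ are independent Bernoulli variables with parameters in $[p,1-p]$, for a constant $p>0$. Taking for $S$ a suitable coset of $(R+1)\Z^d$ gives the lower bound in
\begin{align}\label{linear}
\Var_\mu\Bigl(\sum_x\varphi_x\eta_x\Bigr)\sim\sum_x\varphi_x^2,
\end{align}
and \eqref{poinc} gives the upper bound.

Let $\pi$ be such a product measure on a finite set $S$. The law of $N_S$ is unimodal and obeys the local limit theorem uniformly in the parameters \cite{P}. Therefore
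\begin{align}\label{llt}
\pi(N_S=j)\lesssim|S|^{-\frac12},\qquad d_{TV}(N_S,N_S+j)\lesssim|j|\,|S|^{-\frac12},
\end{align}
and for every $K$ there is $c_K>0$ such that, for $|S|$ large,
\begin{align}\label{llt2}
\pi(N_S=j)\geq c_K|S|^{-\frac12}\qquad\text{if }|j-\pi(N_S)|\leq K|S|^{\frac12}.
\end{align}
We also use the spectral gap of the exclusion process with bounded site disorder on the complete graph \cite{C}:
\begin{align}\label{caputo}
\pi\bigl(\Var_\pi(g\mid N_S)\bigr)\lesssim\frac1{|S|}\sum_{x,z\in S}\pi(|\nabla_{xz}g|^2).
\end{align}

Parts (i) and (ii) of the theorem are proved in Sections \ref{s:i} and \ref{s:ii}. Both rest on equilibrium estimates whose proofs are postponed to Section \ref{s:eq}. Appendix \ref{app} contains two comparison inequalities.

\section{Relaxation under bounded initial moment and mass}\label{s:i}

We state the ingredients first and derive \eqref{bounds} and \eqref{decay} from them. The supporting lemmas are proved in Subsection \ref{ss:aux}.

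\subsection{Equilibrium estimates}

For $k\geq1$ define
\begin{align*}
m_k:=\norm{\Pi_{k+1}f-\Pi_kf}^2,\qquad D_k:=\sum_{b\subset\Lambda_{k+1}\setminus\Lambda_{k-1}}\norm{\nabla_bf}^2,
\end{align*}
so that $\T_k=\sum_{j\geq k}m_j\leq\E$ and $\sum_kD_k\lesssim D$. A bond is \emph{$k$-inner} if both of its ends are at distance larger than $R$ from $\Lambda_k^c$. Let $B_k$ be the set of sites of $\Lambda_k$ within distance $R+1$ of $\Lambda_k^c$.

\begin{lemma}[Boundary estimate]\label{l:bdry}
If $b$ is $k$-inner, then $\nabla_b\Pi_kf=\Pi_k\nabla_bf$. Moreover,
\begin{align}\label{bdry}
\sum_{x\in B_k}\norm{\partial_x\Pi_kf}^2\lesssim D_k+m_k.
\end{align}
\end{lemma}

The central estimate is the following.

\begin{proposition}[Dependence on block counts]\label{p:block}
For every $\delta>0$ there are $\kappa>0$ and $q,L_\delta<\infty$ such that the following holds. For every integer $L\geq L_\delta$ and every $f\in L^2(\mu)$ with $D(f)<\infty$, there is a family $\mathcal{F}$ of at most $q$ cubes in $\Lambda_{2L}$ such that each self-coupling with
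\begin{align}\label{close}
\EE|N_F(\eta)-N_F(\tilde\eta)|\leq\kappa L^{\frac d2}\qquad\text{for all }F\in\mathcal{F}
\end{align}
satisfies
\begin{align}\label{block}
\EE|f(\eta)-f(\tilde\eta)|^2\leq\delta(L^2D+\E)+8\T_L.
\end{align}
\end{proposition}

\subsection{Dynamical ingredients and proof of \eqref{decay}}

Applying Proposition \ref{p:block} to translations yields the Nash-type inequality.

\begin{lemma}[Nash's inequality]\label{l:nash}
For every $\delta\in(0,\frac14]$ there are $c_\delta,C_\delta,L_\delta>0$ such that for all integers $L\geq L_\delta$,
\begin{align}
\norm{f-A_rf}^2&\leq\delta(L^2D+\E)+8\T_L\qquad\text{for }1\leq r\leq c_\delta L,\label{transl}\\
\E&\lesssim\delta L^2D+L^{-2d}M+C_\delta L^{-d}V^2.\label{nash}
\end{align}
\end{lemma}

We then need to control $V$ and $M$ along the evolution.

\begin{lemma}[Duality argument]\label{l:dual}
For all $t\geq0$ we have $V(t)\leq V_0$.
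\end{lemma}

\begin{lemma}[Moment bound]\label{l:moment}
For all $t\geq0$ we have
\begin{align}\label{moment}
M(t)^{\frac1d}\lesssim M_0^{\frac1d}+\int_0^t\E(s)^{\frac1d}\,\dd s.
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}, part (i)]
Fix $T<\infty$ and let $\bar\E:=\sup_{t\leq T}(1+t)^{d/2}\E(t)$. By \eqref{moment},
\begin{align}\label{Mbar}
M(t)\lesssim M_0+\bar\E\,t^{\frac d2}\qquad\text{for }t\leq T.
\end{align}
Let $K\geq1$ and $\max\{1,L_\delta^2\}\leq t\leq T$. We apply \eqref{nash} to $f_t$ with $L=\lceil K\sqrt t\,\rceil$. By \eqref{diff}, \eqref{Mbar}, and Lemma \ref{l:dual},
\begin{align*}
(1+t)^{\frac d2}\E(t)\lesssim(\delta K^2+K^{-2d})\,\bar\E+M_0+C_\delta V_0^2.
\end{align*}
Choose $K$ large and then $\delta$ small, so that the total coefficient of $\bar\E$ is at most $\frac12$. For the remaining, bounded range of times, use $\E(t)\leq M_0$. We obtain $\bar\E\lesssim M_0+V_0^2$ uniformly in $T$, which is \eqref{decay}. Now \eqref{bounds} follows from \eqref{Mbar} and Lemma \ref{l:dual}.
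\end{proof}

\subsection{Proofs of auxiliary results}\label{ss:aux}

\begin{proof}[Proof of Lemma \ref{l:nash}]
Consider the self-coupling $\tilde\eta=\tau_y\eta$. For a cube $F\subset\Lambda_{2L}$, the difference $N_F(\eta)-N_F(\tilde\eta)$ has mean zero and, by \eqref{linear}, variance $\lesssim|y|L^{d-1}$. Hence \eqref{close} holds for $|y|\leq c_\delta L$ if $c_\delta$ is small. Averaging \eqref{block} over $y$ gives \eqref{transl}.

For \eqref{nash}, take $r=\lfloor c_\delta L\rfloor$, enlarging $L_\delta$ so that $r\geq1$. Then
\begin{align*}
\E\leq2\norm{f-A_rf}^2+2r^{-d}V^2\leq2\delta(L^2D+\E)+16\T_L+2r^{-d}V^2.
\end{align*}
We absorb $2\delta\E$. Since $\T_k$ is nonincreasing in $k$, we have $\T_L\lesssim L^{-2d}M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:dual}]
The mass has the dual description
\begin{align*}
V(f)=\sup\bigl\{r^{\frac d2}\langle f,A_r^*\psi\rangle\colon r\geq1,\ \mu(\psi)=0,\ \norm\psi\leq1\bigr\}.
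\end{align*}
The solution of the backward equation $\partial_s\zeta+\mathcal{L}\zeta=0$ with $\zeta(t)=A_r^*\psi$ is $\zeta(s)=A_r^*P_{t-s}\psi$. Hence $\langle f_t,A_r^*\psi\rangle=\langle f,A_r^*P_t\psi\rangle$, and $P_t\psi$ is again admissible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:moment}]
We write $f$ for $f_t$. For $t>0$,
\begin{align*}
\dot\T_k=-\sum_b\mu\bigl(c_b\nabla_bf\,(\nabla_bf-\nabla_b\Pi_kf)\bigr).
\end{align*}
If $b$ is $k$-inner, then $c_b$ depends only on $\eta_{\Lambda_k}$, and Lemma \ref{l:bdry} shows that the contribution of $b$ is nonpositive. A bond outside $\Lambda_k$ contributes $-\mu(c_b|\nabla_bf|^2)$. Every other bond lies in $\Lambda_{k+1}\setminus\Lambda_{k-1}$ and meets $\Lambda_k$ only in $B_k$, so it is controlled by \eqref{bdry}. Altogether,
\begin{align*}
\dot\T_k\leq-c\sum_{j>k}D_j+C\bigl(D_k+(D_km_k)^{\frac12}\bigr),\qquad\dot\E\leq-c\sum_{j\geq1}D_j.
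\end{align*}
For $J<\infty$ let $\Phi:=K\E+\sum_{k\leq J}k^{2d-1}\T_k$. We fix the constant $K\geq1$ so large that, for some $c'>0$,
\begin{align*}
c\Bigl(K+\sum_{k<j}k^{2d-1}\Bigr)-Cj^{2d-1}\geq c'j^{2d}\qquad\text{for all }j\geq1.
\end{align*}
The inequalities of Young and H\"older then give
\begin{align*}
\dot\Phi\leq\sum_{k\leq J}\bigl(-c'k^{2d}D_k+Ck^{2d-1}(D_km_k)^{\frac12}\bigr)
\lesssim\sum_{k\leq J}k^{2d-2}m_k\leq\Bigl(\sum_{k\leq J}k^{2d}m_k\Bigr)^{1-\frac1d}\E^{\frac1d}.
\end{align*}
Because $\T_k=\sum_{j\geq k}m_j$, the last sum is $\lesssim\Phi$. We integrate $\dot\Phi\lesssim\Phi^{1-1/d}\E^{1/d}$ and let $J\to\infty$.
\end{proof}

\section{Relaxation to the density mode}\label{s:ii}

\subsection{Ingredients and proof of \eqref{twosided} and \eqref{universal}}

Two further ingredients are needed. The first is the matching lower bound.

\begin{lemma}\label{l:lower}
For all $t\geq0$ we have $C(t)\gtrsim(1+t)^{-d/2}$.
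\end{lemma}

The second says that when $a(f)=0$, the sign of a large spatial average of $f$ can be reversed while the block counts hardly change.

\begin{lemma}[Sign-reversing coupling]\label{l:sign}
Let $f$ be local with $\mu(f)=a(f)=0$. Let $L\to\infty$ along a sequence, let $r/L$ converge to a positive number, and let $\mathcal{F}_L$ be families of boundedly many cubes in $\Lambda_{2L}$. Then there are self-couplings such that
\begin{align*}
L^d\,\EE|A_rf(\eta)+A_rf(\tilde\eta)|^2+L^{-d}\sum_{F\in\mathcal{F}_L}\EE|N_F(\eta)-N_F(\tilde\eta)|^2\to0.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}, part (ii)]
Since $C(2t)=\E(P_t\eta_0)$, part (i) and Lemma \ref{l:lower} give \eqref{twosided}. For \eqref{universal} we may assume $\mu(f)=a(f)=0$. Constants may now depend on $f$.

By part (i) and \eqref{diff}, for $t\geq1$ and $L=\lceil K\sqrt t\,\rceil$ the right-hand side of \eqref{block}, evaluated at $f_t$ or at $f_{2t}$, is $\lesssim(\delta K^2+K^{-2d})t^{-d/2}$. For any $\epsilon>0$ we can therefore choose $K$ and $\delta$ to make it at most $\epsilon^2t^{-d/2}$. With this choice and $r:=\lfloor c_\delta L\rfloor$, estimate \eqref{transl} gives, for large $t$,
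\begin{align*}
\E(t)=\langle f_t,f_t-A_rf_t\rangle+\langle f_{2t},A_rf\rangle\leq C\epsilon\,t^{-\frac d2}+\langle f_{2t},A_rf\rangle.
\end{align*}
It remains to show that the last term is $o(t^{-d/2})$ for fixed $\epsilon$.

Let $\epsilon'>0$ and choose $K',\delta',L'$ in the same way. Proposition \ref{p:block}, applied to $f_{2t}$, provides a family of cubes. For this family, the couplings of Lemma \ref{l:sign} satisfy \eqref{close} when $t$ is large. Consequently
\begin{align*}
2|\langle f_{2t},A_rf\rangle|&=\Bigl|\EE\bigl[(f_{2t}(\eta)-f_{2t}(\tilde\eta))A_rf(\eta)\bigr]+\EE\bigl[f_{2t}(\tilde\eta)(A_rf(\eta)+A_rf(\tilde\eta))\bigr]\Bigr|\\
&\leq\epsilon'\,t^{-\frac d4}r^{-\frac d2}V_0+o(t^{-\frac d2}).
\end{align*}
The limit of $r/\sqrt t$ is positive and independent of $\epsilon'$, so the claim follows.
\end{proof}

\subsection{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma \ref{l:lower}]
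For an integer $r\geq1$ let $\varphi_x:=r^{-d}\prod_i(1-|x_i|/r)_+$ and $g:=\sum_x\varphi_x\eta_x$. Then $\E(g)\sim r^{-d}$ by \eqref{linear}, and $D(g)\lesssim r^{-d-2}$. Since $g$ is a convex combination of translates of $\eta_0$,
\begin{align*}
C(2t)\geq\E(P_tg)\geq\E(g)-2tD(g)\geq r^{-d}(c-Ct/r^2).
\end{align*}
Take for $r$ a large multiple of $\sqrt{1+t}$, rounded up.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:sign}]
It suffices to find the couplings along a subsequence of any given subsequence. Let $X_L$ be the random vector with first component $L^{d/2}A_rf$ and further components $L^{-d/2}(N_F-\mu(N_F))$, $F\in\mathcal{F}_L$. We may assume that its dimension is constant and that its covariance matrix converges.

Since $a(f)=0$, the covariance $\Cov(\tau_yf,N_F)$ decays exponentially in the distance from $y$ to the boundary of $F$, on both sides of that boundary. Hence the covariance of the first component with each of the others is $O(1/L)$.

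Every component has the form $L^{-d/2}\sum_{|y|\lesssim L}\xi_y$ with bounded, centered, local $\xi_y$. Keep only those $y$ that lie in a grid of cubes of side $L^{1/3}$ separated by corridors of width $L^{1/6}$. The discarded part has variance $O(L^{-1/6})$. The contribution of each cube is $O(L^{-d/6})$. By Assumption \ref{ass}(a), these contributions are independent up to a total variation error smaller than any power of $L$. Lindeberg's theorem now shows that $X_L$ converges in law to a centered Gaussian vector. Second moments converge as well, so the convergence holds in the quadratic Wasserstein distance.

The limit law is invariant under a change of sign of the first component. Hence the Wasserstein distance between $X_L$ and its reflection tends to zero. Take an optimal coupling of these two vectors, and sample $\eta$ and $\tilde\eta$ conditionally on the corresponding values of $X_L$.
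\end{proof}

\section{Proofs of equilibrium estimates}\label{s:eq}

\subsection{Proof of the boundary estimate}

\begin{proof}[Proof of Lemma \ref{l:bdry}]
An exchange along a $k$-inner bond does not change the conditional law of the spins outside $\Lambda_k$. This proves the first claim.

For $x\in B_k$ let $z=z(x)$ be a nearest site of $\Lambda_k^c$ on a coordinate line through $x$. For a configuration $\xi$ on $\Lambda_k$ write $\nu_\xi:=\mu(\cdot\mid\eta_{\Lambda_k}=\xi)$. The measure $\nu_\xi(\cdot\mid\eta_z\neq\xi_x)$ has a density $\psi_{x,\xi}$ with respect to $\nu_\xi$. Its image under the exchange of $x$ and $z$ has a density $\psi'_{x,\xi^x}$ with respect to $\nu_{\xi^x}$. By finite energy, both densities are bounded. For fixed $\xi$ they depend only on spins within distance $R$ of $\{x,z\}$, which lie in $\Lambda_{k+1}$.

By construction, $\nu_{\xi^x}(\psi'_{x,\xi^x}f)=\nu_\xi\bigl(\psi_{x,\xi}(f+\nabla_{xz}f)\bigr)$. Therefore
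\begin{align}\label{three}
\partial_x\Pi_kf(\xi)=\nu_\xi(\psi_{x,\xi}\nabla_{xz}f)+\Cov_{\nu_\xi}(\psi_{x,\xi},f)-\Cov_{\nu_{\xi^x}}(\psi'_{x,\xi^x},f).
\end{align}
We square, sum over $x\in B_k$, and integrate in $\xi$. By \eqref{jump}, the first term contributes $\lesssim D_k$.

For the second term, \eqref{poinc} gives $\Var_{\nu_\xi}(\sum_x\alpha_x\psi_{x,\xi})\lesssim\sum_x\alpha_x^2$ for all real $\alpha_x$. We may replace $f$ by $\Pi_{k+1}f$ in the covariance. By duality,
\begin{align*}
\sum_{x\in B_k}\Cov_{\nu_\xi}(\psi_{x,\xi},f)^2\lesssim\Var_{\nu_\xi}(\Pi_{k+1}f),
\end{align*}
and the right-hand side integrates to $m_k$. The third term in \eqref{three} is treated in the same way, after the change of variables $\xi\mapsto\xi^x$ in each summand.
\end{proof}

\subsection{Proof of the dependence on block counts}

The following lemma takes the place of the canonical spectral gap. We first show how it yields Proposition \ref{p:block} and prove it afterwards.

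\begin{lemma}[Canonical Poincar\'e inequality with defect]\label{l:canon}
For every $\gamma>0$ there are $K_\gamma,n_\gamma<\infty$ such that, for every regular cube $Q$ with $n\geq n_\gamma$ sites, every $\nu=\mu_Q^\sigma$, and every $g$,
\begin{align}\label{canon}
\nu\bigl(\Var_\nu(g\mid N_Q)\bigr)\leq\gamma\sum_{x\in Q}\nu(|\partial_xg|^2)+\frac{K_\gamma}{n}\sum_{x,z\in Q}\nu(|\nabla_{xz}g|^2).
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:block}]
We normalize $\mu(f)=0$ and $L^2D+\E=1$. The parameters $\lambda,\gamma,\theta,s$ below will be chosen at the end, and implicit constants do not depend on them. We write $o(1)$ for quantities that tend to zero as $L\to\infty$ with these parameters fixed, uniformly in $f$ and in the coupling.

\step{1} \emph{Reduction to a bounded local function.}
Choose $k\in[L,2L)$ with $D_k+m_k\lesssim1/L$, and let $\Lambda:=\Lambda_k$ and $g:=\Pi_kf$. Then $\norm{f-g}^2\leq\T_L$, and Lemma \ref{l:bdry} gives
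\begin{align}\label{ginner}
\sum_{b\ k\text{-inner}}\norm{\nabla_bg}^2\lesssim\frac1{L^2},\qquad\sum_{x\in B_k}\norm{\partial_xg}^2\lesssim\frac1L.
\end{align}
We claim that every hyperplane $\Sigma=\{x_i=\text{const}\}$ satisfies
\begin{align}\label{plane}
\sum_{x\in\Sigma}\norm{\partial_xg}^2\lesssim\frac1L.
\end{align}
Sites outside $\Lambda$ do not contribute, and those in $B_k$ are covered by \eqref{ginner}. From any other $x\in\Sigma$, move in the $i$-th direction to the first site $z\in B_k$. The segments $[x,z]$ are disjoint and consist of $k$-inner bonds. By \eqref{flip} and \eqref{jump},
\begin{align*}
\norm{\partial_xg}^2\lesssim\norm{\partial_zg}^2+L\sum_{b\subset[x,z]}\norm{\nabla_bg}^2,
\end{align*}
and summation gives \eqref{plane}.

In particular $\sum_x\norm{\partial_xg}^2\lesssim1$. By \eqref{trunc}, replacing $g$ with $g^\lambda$ causes a squared error $\lesssim1/\log\lambda$ and preserves \eqref{ginner} and \eqref{plane}. From now on $|g|\leq\lambda$.

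\step{2} \emph{Blocks and cores.}
Let $s$ be a large integer and $\ell:=\ell_0\lfloor2k/s\rfloor$. Starting from a corner of $\Lambda$, place in it $s^d$ adjacent regular cubes of side $\ell$, which we call tiles. They fill $\Lambda$ up to a layer of width less than $s\ell_0$. Removing from a tile its boundary layer of width $\ell_0$ leaves a \emph{block} $Q$. Removing instead the layer of width $\ell_0\lfloor\theta\ell/\ell_0\rfloor$, where $\theta<\frac14$, leaves a \emph{core} $F\subset Q$. We take for $\mathcal{F}$ the family of cores, so $q=s^d$.

Let $\Gamma$ be the part of $\Lambda$ outside the blocks, and let $Z:=(\eta_\Gamma,(N_Q)_Q)$. Given $Z$, the configurations in the blocks are independent and have canonical laws. We apply the Efron--Stein inequality, then Lemma \ref{l:canon} in each block, and then \eqref{cube} and \eqref{ginner}. For large $L$ this gives
\begin{align}\label{ghat}
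\norm{g-\hat g}^2\lesssim\gamma+K_\gamma\frac{\ell^2}{L^2}\lesssim\gamma+\frac{K_\gamma}{s^2},\qquad\text{where }\hat g:=\mu(g\mid Z).
\end{align}
Next let $\xi$ denote the restriction of $\eta$ to the union of the cores. The rest of $\Lambda$ is covered by $\lesssim\theta L+s$ hyperplanes. Thus \eqref{poinc} for $\mu(\cdot\mid\xi)$, together with \eqref{plane}, gives $\norm{g-\mu(g\mid\xi)}^2\lesssim\theta+o(1)$. Combined with \eqref{ghat}, this shows that $u:=\mu(\hat g\mid\xi)$ satisfies
\begin{align}\label{gu}
\norm{g-u}^2\lesssim\gamma+\frac{K_\gamma}{s^2}+\theta+o(1).
\end{align}

\step{3} \emph{Continuity of $u$.}
Let $(\eta,\tilde\eta)$ satisfy \eqref{close}, with core configurations $\xi$ and $\tilde\xi$. Let $\rho(\xi,\tilde\xi)$ be the total variation distance between the laws of $Z$ under $\mu(\cdot\mid\xi)$ and $\mu(\cdot\mid\tilde\xi)$. Since $|\hat g|\leq\lambda$,
\begin{align}\label{urho}
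\EE|u(\eta)-u(\tilde\eta)|^2\leq4\lambda^2\,\EE\rho(\xi,\tilde\xi).
\end{align}

Let $F^+$ be the $\sqrt L$-neighborhood of the core $F$, and let $\Delta:=\Lambda\setminus\bigcup F^+$. Changing the core spins one at a time in Assumption \ref{ass}(a), we see that the two conditional marginals on $\Delta$ differ by $\lesssim L^{2d}e^{-\sqrt L/C_0}=o(1)$. Given $(\xi,\tilde\xi)$, we can therefore sample $\omega$ from $\mu(\cdot\mid\xi)$ and $\tilde\omega$ from $\mu(\cdot\mid\tilde\xi)$ so that they agree on $\Delta$ with probability $1-o(1)$. Unconditionally, both have law $\mu$.

In each block choose a sparse set $S_Q$ at distance larger than $R$ from $F^+$, with $|S_Q|\gtrsim\theta\ell^d$. Let $S$ be the union of these sets. Suppose that $\omega=\tilde\omega$ on $\Delta$, and compare the conditional laws of $Z$ given that the spins off $S$ are those of $\omega$ or of $\tilde\omega$. The component $\eta_\Gamma$ is the same in both cases, and the spins on $S$ have the same product law. The two laws of $Z$ thus differ only by the shift of each $N_Q$ by $N_{F^+}(\omega)-N_{F^+}(\tilde\omega)$. By \eqref{llt} and the convexity of the total variation distance,
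\begin{align*}
\EE\rho(\xi,\tilde\xi)\lesssim o(1)+(\theta\ell^d)^{-\frac12}\sum_{F\in\mathcal{F}}\EE|N_{F^+}(\omega)-N_{F^+}(\tilde\omega)|.
\end{align*}
By \eqref{close} and \eqref{linear}, each summand is $\lesssim\kappa L^{d/2}+|F^+\setminus F|^{1/2}\lesssim(\kappa+L^{-1/4})L^{d/2}$. Hence
\begin{align}\label{rho}
\EE\rho(\xi,\tilde\xi)\lesssim\kappa\,\theta^{-\frac12}s^{\frac{3d}2}+o(1).
\end{align}

\step{4} \emph{Choice of parameters.}
Both marginals of the coupling are $\mu$. Therefore Step 1, \eqref{gu}, \eqref{urho}, and \eqref{rho} yield
\begin{align*}
\EE|f(\eta)-f(\tilde\eta)|^2\leq8\T_L+C\Bigl(\frac1{\log\lambda}+\gamma+\theta+\frac{K_\gamma}{s^2}+\lambda^2\kappa\,\theta^{-\frac12}s^{\frac{3d}2}\Bigr)+o(1).
\end{align*}
We choose $\lambda,\gamma,\theta$ first, then $s$, then $\kappa$, and finally $L_\delta$.
\end{proof}

\subsection{Proof of the canonical Poincar\'e inequality}

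The idea is to use a sparse set as a particle reservoir. This turns the restriction of $g$ to a level set of $N_Q$ into a function on the whole configuration space, to which the grand canonical inequality applies.

\begin{proof}[Proof of Lemma \ref{l:canon}]
Write $N=N_Q$. Suppose that the claim fails for some $\gamma$. In view of \eqref{poinc}, there is then a sequence of cubes, boundary conditions, and mean-zero functions with $n\to\infty$ and
\begin{align}\label{seq}
\sum_x\nu(|\partial_xg|^2)=1,\qquad\frac1n\sum_{x,z}\nu(|\nabla_{xz}g|^2)\to0,
\end{align}
along which $\nu(\Var_\nu(g\mid N))>\gamma$. By \eqref{trunc}, a truncation at a fixed level $\lambda$ keeps this quantity bounded away from zero. It is therefore enough to show that $\nu(\Var_\nu(g\mid N))\to0$ whenever $|g|\leq\lambda$ and the second condition in \eqref{seq} holds.

Let $w$ be the law of $N$ under $\nu$. We consider two laws for a pair $(\eta,j)$: the diagonal law $\mathbb{P}$ of $(\eta,N(\eta))$, and the product law $\mathbb{Q}:=\nu\otimes w$. Call $S\subset Q$ a \emph{reservoir} if it is sparse and $|S|\geq cn$, where $c=c(d,R)>0$ is a small constant. For a reservoir define
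\begin{align*}
g_S(\eta,j):=\nu(g\mid\eta_{Q\setminus S},\,N=j),
\end{align*}
with $g_S:=0$ if the condition cannot be met. By \eqref{caputo} and \eqref{seq},
\begin{align}\label{diag}
g_S-g\to0\qquad\text{in }L^2(\mathbb{P}).
\end{align}

\step{1} \emph{Comparison of $\mathbb{P}$ and $\mathbb{Q}$.}
Let $S$ be a reservoir. We claim that a uniformly bounded sequence of functions of $(\eta_{Q\setminus S},j)$ tends to zero in $L^2(\mathbb{P})$ if and only if it does so in $L^2(\mathbb{Q})$. On these variables, $\mathbb{P}$ has the density
\begin{align*}
\nu(N=j\mid\eta_{Q\setminus S})/w(j)
\end{align*}
with respect to $\mathbb{Q}$. By \eqref{llt}, both numerator and denominator are $\lesssim n^{-1/2}$. Also $\Var_\nu(N)\lesssim n$ by \eqref{poinc}.

Fix $K\geq1$. Outside an event of $\mathbb{Q}$-probability $O(K^{-2})$ we have $|j-\nu(N\mid\eta_{Q\setminus S})|\leq K|S|^{1/2}$. There, \eqref{llt2} bounds the density from below by a positive constant depending on $K$. In the other direction, Chebyshev's inequality shows that the set of $j$ with $w(j)<K^{-3}n^{-1/2}$ has $w$-measure $O(K^{-2})$. Off this set the density is $\lesssim K^3$. Since $K$ is arbitrary, the claim follows.

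\step{2} \emph{Changing the reservoir.}
Let $S\subset S'$ be reservoirs. Then $g_S-g_{S'}$ is a function of $(\eta_{Q\setminus S},j)$, so \eqref{diag} and Step 1 give
\begin{align}\label{change}
g_S-g_{S'}\to0\qquad\text{in }L^2(\mathbb{Q}).
\end{align}
Split $Q$ into two halves $Q^\pm$ according to the first coordinate. Let $S^\pm$ consist of the sites of $(R+1)\Z^d$ in the outer half of $Q^\pm$. Then $S^-$, $S^+$, and $S^-\cup S^+$ are reservoirs. By \eqref{change}, $G:=g_{S^-}$ satisfies $G-g_{S^+}\to0$ in $L^2(\mathbb{Q})$.

The intersections of $Q^\pm$ with the cosets of $(R+1)\Z^d$ partition $Q$ into sparse sets $S_1,\dots,S_m$, where $m=2(R+1)^d$. If $S_i\subset Q^\pm$, then $S_i':=S_i\cup S^\mp$ is a reservoir for large $n$. Another application of \eqref{change} gives $G-g_{S_i'}\to0$ in $L^2(\mathbb{Q})$.

\step{3} \emph{Conclusion.}
The function $g_{S_i'}(\cdot,j)$ does not depend on the spins in $S_i$. Applying Lemma \ref{l:scan} to $G(\cdot,j)$ for each $j$, and writing $h(j):=\nu(G(\cdot,j))$, we obtain
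\begin{align*}
\norm{G-h}_{L^2(\mathbb{Q})}\lesssim\sum_{i=1}^m\norm{G-g_{S_i'}}_{L^2(\mathbb{Q})}\to0.
\end{align*}
By Step 1 with $S=S^-$, we also have $G-h\to0$ in $L^2(\mathbb{P})$. Together with \eqref{diag}, this gives $\nu(|g-h(N)|^2)\to0$, as required.
\end{proof}

\appendix
\section{Comparison estimates}\label{app}

The first lemma is the moving particle estimate known from \cite{SY,Q}. The second is a consequence of the detectability lemma, whose proof we take from \cite{AAV}. We include both arguments for the reader's convenience.

\begin{lemma}
For all sites $x\neq z$,
\begin{align}\label{flip}
\norm{\partial_xf}\lesssim\norm{\partial_zf}+\norm{\nabla_{xz}f}.
\end{align}
If $x$ and $z$ lie on a coordinate line, then
\begin{align}\label{jump}
\norm{\nabla_{xz}f}^2\lesssim|x-z|\sum_{b\subset[x,z]}\norm{\nabla_bf}^2.
\end{align}
If $Q$ is a cube of side $\ell$, then
\begin{align}\label{cube}
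\frac1{|Q|}\sum_{x,z\in Q}\norm{\nabla_{xz}f}^2\lesssim\ell^2\sum_{b\subset Q}\norm{\nabla_bf}^2.
\end{align}
\end{lemma}

\begin{proof}
We have $\eta^x=(\eta^{xz})^z$ if $\eta_x\neq\eta_z$, and $\eta^x=(\eta^z)^{xz}$ otherwise. With finite energy this gives \eqref{flip}. Writing the exchange of $x$ and $z$ as a product of three exchanges through a third site $y$, we obtain similarly
\begin{align}\label{triangle}
\norm{\nabla_{xz}f}\lesssim\norm{\nabla_{xy}f}+\norm{\nabla_{yz}f}.
\end{align}
This proves \eqref{jump} for bounded $|x-z|$.

In general, choose sites $x=x_0,\dots,x_m=z$ along the segment with gaps between $R+1$ and $2R+1$, and condition on all other spins. Each resulting Bernoulli law is a mixture of the laws with parameters $p$ and $1-p$. We condition on the outcomes of these mixtures as well, and let $e(i,j)$ be the conditional $L^2$ norm of $\nabla_{x_ix_j}f$. The analogue of \eqref{triangle} holds for $e$.

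If $i_0<\dots<i_k$ carry the same parameter, then $e(i_0,i_k)\leq2\sum_le(i_l,i_{l+1})$, because the exchanges involved preserve the measure. Apply this first to all indices that carry the same parameter as $0$. Between two consecutive such indices, and after the last one, the parameter is constant, so the same bound applies to each of these stretches. Using \eqref{triangle} at most twice per stretch, we get $e(0,m)\lesssim\sum_ie(i,i+1)$. We square, apply the Cauchy--Schwarz inequality, and average over the conditioning. The case of bounded distance then yields \eqref{jump}.

For \eqref{cube}, join $x$ to $z$ by changing one coordinate at a time, and use \eqref{triangle} and \eqref{jump}. Each bond lies on $\lesssim\ell^{d+1}$ of these paths.
\end{proof}

\begin{lemma}\label{l:scan}
Let $Q$ be a regular cube, $\nu=\mu_Q^\sigma$, and $H_Sg:=\nu(g\mid\eta_{Q\setminus S})$. If $S_1,\dots,S_m$ is a partition of $Q$ into sparse sets, then
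\begin{align*}
\norm{g-\nu(g)}_{L^2(\nu)}\lesssim\sum_{i=1}^m\norm{g-H_{S_i}g}_{L^2(\nu)}.
\end{align*}
\end{lemma}

\begin{proof}
Norms are in $L^2(\nu)$, and we assume $\nu(g)=0$. The projections $H_x$ and $H_z$ commute if $|x-z|>R$. Enumerate $Q=\{x_1,\dots,x_n\}$ by listing $S_1$ first, then $S_2$, and so on. Set $g_0:=g$ and $g_j:=H_{x_j}g_{j-1}$, so that $g_n=H_{S_m}\cdots H_{S_1}g$.

The quantity $\norm{(1-H_{x_i})g_j}$ vanishes for $j=i$. In a later step $j$ it does not increase if $|x_i-x_j|>R$, and otherwise it increases by at most $\norm{g_j-g_{j-1}}$. By \eqref{poinc} and finite energy,
\begin{align*}
\norm{g_n}^2\lesssim\sum_i\norm{(1-H_{x_i})g_n}^2\lesssim\sum_j\norm{g_j-g_{j-1}}^2=\norm g^2-\norm{g_n}^2.
\end{align*}
Hence $\norm{g_n}\leq(1-c)\norm g$ for a constant $c>0$. By telescoping,
\begin{align*}
c\norm g\leq\norm{g-g_n}\leq\sum_i\norm{g-H_{S_i}g}.\tag*{\qedhere}
\end{align*}
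\end{proof}

\end{document}
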